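\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\def\Tor{\operatorname{Tor}}
\def\Spec{\operatorname{Spec}}
\def\len{\operatorname{length}}
\def\rank{\operatorname{rank}}
\def\coker{\operatorname{coker}}
\def\ch{\operatorname{ch}}
\def\td{\operatorname{td}}
\def\Sym{\operatorname{Sym}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cH}{\mathcal H}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{introthm}{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{ex}[equation]{Example}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\begin{document}
\begin{abstract}
Let $R$ be an isolated hypersurface singularity in $n$ variables over an algebraically closed field of characteristic two. We bound the number of generators of a maximal Cohen--Macaulay $R$-module from below in terms of Hochster's theta pairing. The inequality is sharp, and it is a counterpart for matrix factorizations of the one by which Walker deduced the Total Rank Conjecture from the second cyclic Adams operation. As a consequence, a non-free maximal Cohen--Macaulay module $M$ with $\Tor_i^R(M,M)=0$ for a single $i\geq 1$ needs at least $2^{n/2-1}$ generators. This is the weak form of the Buchweitz--Greuel--Schreyer Conjecture for such modules. The conjecture for arbitrary modules is not settled here.
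\end{abstract}

\title{Cyclic squares and the size of matrix factorizations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section{Introduction}

In 1987, Buchweitz, Greuel and Schreyer \cite[Conjecture A]{BGS87} predicted that a non-free maximal Cohen--Macaulay (MCM) module over an isolated hypersurface singularity has rank exponential in the dimension. Their conjecture implies that a non-trivial matrix factorization of such a singularity in $n$ variables consists of matrices of size at least
$$
2^{\lfloor (n-1)/2\rfloor}.
$$
We call this the \emph{weak form} of the conjecture; compare \cite[Conjecture 1.1]{BW24}. It is the two-periodic relative of the Total Rank Conjecture for finite free resolutions. Walker \cite{Wal17} proved the latter, for regular local rings in which $2$ is invertible among others, by means of the second cyclic Adams operation of \cite{BMTW1}. Cyclic Adams operations also exist for matrix factorizations \cite{BMTW2}, and so one may ask for a two-periodic version of Walker's argument. The goal of this paper is to give one in characteristic two.

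In more detail, let $P$ be a bounded complex of finite free modules over a regular local ring of dimension $n$ in which $2$ is invertible, and suppose that its homology has finite total length $h(P)$. Walker's argument gives
\begin{equation}\label{Ewalker}
2^n\,|\chi(P)|\leq h(P\otimes P)\leq \rank(P)\, h(P).
\end{equation}
The first inequality comes from the action of the transposition on $P\otimes P$. The second comes from filtering one factor by homological degree. A two-periodic complex has no such filtration, and the second inequality is then false (Example \ref{exfail}). We get around this by transposing two copies of one matrix factorization and filtering a third factor, which is a module with a finite resolution over the ambient regular ring.

Let $k$ be an algebraically closed field, $n \geq 2$, $Q=k[[x_1,\dots,x_n]]$, and $R=Q/(f)$ an isolated singularity. For finitely generated $R$-modules $M$ and $N$, the modules $\Tor_i^R(M,N)$ with $i\geq n$ have finite length and depend only on the parity of $i$. For $i\gg0$ set
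\begin{align*}
\theta(M,N)&=\len\Tor_{2i}^R(M,N)-\len\Tor_{2i+1}^R(M,N),\\
h(M,N)&=\len\Tor_{2i}^R(M,N)+\len\Tor_{2i+1}^R(M,N).
\end{align*}
The first of these is Hochster's pairing \cite{Hoc81}. Write $\beta^Q(N)$ for the sum of the Betti numbers of $N$ over $Q$, and $\mu(N)$ for its minimal number of generators. If $N$ is MCM, then $\beta^Q(N)=2\mu(N)$.

Our main result is:

\begin{introthm}\label{thmA}
If $k$ has characteristic two, then for all finitely generated $R$-modules $M$ and $N$ we have
$$
2^{n/2}\,|\theta(M,N)|\leq \beta^Q(N)\,h(M,M).
$$
\end{introthm}

Inequality \eqref{Ewalker} bounds the rank of $P$ by $2^n$ when the homology of $P$ lies in degrees of one parity. The corresponding case of Theorem \ref{thmA} is:

\begin{introthm}\label{thmB}
Assume $k$ has characteristic two. Let $M$ be a non-free MCM $R$-module such that $\Tor_i^R(M,M)=0$ for some $i\geq1$; this holds, for instance, if $M\otimes_RM$ is torsion-free. Then $n$ is even and
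$$
\mu(M)\geq 2^{n/2-1}.
$$
\end{introthm}

This is exactly the bound in the weak form of the conjecture. Neither $f$ nor $M$ is assumed to be graded, and the multiplicity of $f$ is arbitrary. Both theorems are sharp for every even $n$ (Example \ref{exkoszul}).

These results fall short of the conjecture in three ways. They are confined to characteristic two. They bound the number of generators rather than the rank. And they lose force when the even and odd Tor modules have nearly equal lengths; for odd $n$, Theorem \ref{thmA} says nothing about $\beta^Q(N)$.

The conjecture is known for quadrics and simple singularities \cite{Kno87}. Erman \cite{Erm21} established it for generic polynomials of given degree and strength, and Brown and Walker \cite{BW24} related its weak form to the cohomology of sheaves on projective hypersurfaces. In characteristic two the transposition has no eigenspace decomposition. VandeBogert \cite{VdB26} showed that its Tate construction can be used instead, and proved the bound $2^n$ for all differential modules that admit a free flag. Section \ref{sectate} recalls the part of his argument that we need, and nothing in it is new apart from the remark that this part does not require a flag.

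The new step is in Section \ref{secroot}. If $(F,d)$ is a matrix factorization of $f$ and $d^{(2)}$ is obtained by squaring the entries of $d$, then $d^{(2)}+f$ has square zero. The tensor square of this differential module is the Frobenius pullback of $F\otimes F$. Section \ref{secfrob} supplies the constant $2^{n/2}$, by showing that $\theta$ sees only cycles of dimension $n/2$. For homogeneous $f$ this concentration is due to Moore, Piepmeyer, Spiroff and Walker \cite{MPSW11}, and over $\mathbb C$ it follows from the work of Buchweitz and van Straten \cite{BvS12}. Like theirs, our argument rests on the vanishing of cohomology away from the middle degree. The two theorems are proved in Section \ref{secmain}.

\section{The cyclic square of a differential module}\label{sectate}

In this section $(Q,\fm)$ is any regular local ring of dimension $n$ and characteristic two, and $\Phi$ is its Frobenius endomorphism. By Kunz's theorem the functor $\Phi^*$ is exact, and so it multiplies lengths by $2^n$.

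A \emph{differential module} is a $Q$-module $P$ with an endomorphism $d$ such that $d^2=0$. No grading is assumed. We write $H(P)=\ker d/\operatorname{im}d$ and $h(P)=\len H(P)$, and we call $P$ \emph{finite free} if its underlying module is. A short exact sequence of differential modules gives an exact triangle in homology. Since $2=0$, the formula $\partial=d\otimes1+1\otimes d$ makes the tensor product of two differential modules into a differential module.

\begin{lem}\label{lemflag}
Let $P$ be a finite free differential module.
\begin{enumerate}
\item If $H(P)=0$, then $P$ is contractible.
\item Let $(G_\bullet,\delta)$ be a finite free resolution of $H(P)$. Then $P$ is homotopy equivalent to a differential module $X$ with a finite filtration $0=X^{-1}\subseteq X^0\subseteq\cdots$ such that $X^q/X^{q-1}=G_q$ and $d(X^q)\subseteq X^{q-1}$, and such that $d$ induces $\delta$.
\end{enumerate}
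\end{lem}

\begin{proof}
(1) The sequence $0\to\ker d\to P\to\ker d\to0$ is exact, so $\ker d$ is an $n$-th syzygy. Hence it is free and the sequence splits.

(2) This is a construction of Brown and Erman \cite{BE22}; see also \cite[\S3]{VdB26}. Put $P_0=P$. Lift $G_0\to H(P)$ to a map from $G_0$ into the cycles of $P_0$, and let $P_1$ be its cone. The projection $P_1\to G_0$ identifies $H(P_1)$ with $\delta(G_1)$. Lift $G_1\to H(P_1)$ to the cycles of $P_1$, let $P_2$ be the cone, and continue. The process ends with an acyclic $P_m$. The quotient $X=P_m/P$ has the required filtration, and $P_m$ is the cone of a map $X\to P$. This map is a homotopy equivalence by (1).
\end{proof}

Let $\tau$ be the transposition of $X\otimes X$. It commutes with $\partial$, and $(1+\tau)^2=0$. Thus
$$
T(X)=(X\otimes X,\ \partial+1+\tau)
$$
is a differential module.

\begin{lem}[VandeBogert]\label{lemtate}
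For $X$ as in Lemma \ref{lemflag}, we have $H(T(X))\cong\Phi^*H(P)$.
\end{lem}

\begin{proof}
Filter $T(X)$ by the $T(X^q)$. The kernel of the surjection
$$
T(X^q)/T(X^{q-1})\to T(G_q)
$$
is the sum of two copies of $X^{q-1}\otimes G_q$, interchanged by $\tau$. It is contracted by $(a,b)\mapsto(b,0)$. The differential of $T(G_q)$ is $1+\tau$, and $e\mapsto e\otimes e$ identifies $\Phi^*G_q$ with $H(T(G_q))$. For $e\in X^q$ we have
$$
(\partial+1+\tau)(e\otimes e+de\otimes e)=de\otimes de.
$$
So the first page of the spectral sequence of the filtration is the complex $\Phi^*G_\bullet$. It is a resolution of $\Phi^*H(P)$, and the Lemma follows.
\end{proof}

\begin{prop}[cf.\ \cite{VdB26}]\label{proptate}
If $P$ is a finite free differential module with homology of finite length, then
$$
2^n\,h(P)\leq h(P\otimes P).
$$
\end{prop}

\begin{proof}
We may assume the right side is finite. Both sides are homotopy invariant, so we may replace $P$ by $X$. Let $B=Q[s]_{(\fm,s)}$ and
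$$
L=H\bigl(X\otimes X\otimes B,\ \partial+s(1+\tau)\bigr).
$$
The exact triangle for multiplication by $s$ embeds $L/sL$ in $H(X\otimes X)$. Hence $\dim L\leq1$, and the associativity formula for multiplicities gives
$$
\len L_{\fm B}\leq\len (L/sL)\leq h(X\otimes X).
$$
The ring $B_{\fm B}$ is regular of dimension $n$, and $s$ is a unit in it. Dividing the differential by $s$ identifies $L_{\fm B}$ with the homology of $T(X\otimes B_{\fm B},\,s^{-1}d)$. By Lemma \ref{lemtate} its length is $2^nh(P)$.
\end{proof}

\section{A square root of a Frobenius pullback}\label{secroot}

We return to the notation of the introduction, and assume in this section that $k$ has characteristic two.

A matrix factorization of $f$ is a finite free $Q$-module $F=F_0\oplus F_1$ with an odd endomorphism $d$ such that $d^2=f$. We write $\varphi\colon F_1\to F_0$ and $\psi\colon F_0\to F_1$ for the components of $d$. By \cite{Eis80}, every MCM $R$-module $M$ is $\coker\varphi$ for a matrix factorization with $\rank F_0=\rank F_1=\mu(M)$. The reductions of $\varphi$ and $\psi$ modulo $f$ form a periodic free resolution of $M$. For a finitely generated $R$-module $N$, therefore, $F\otimes_QN$ is a $\Z/2$-graded complex with
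\begin{equation}\label{Etor}
H_{i\bmod 2}(F\otimes_QN)=\Tor_i^R(M,N)\qquad\text{for } i\geq1.
\end{equation}

The operator $d\otimes1+1\otimes d$ on $F\otimes F$ has square $2f=0$. So $F\otimes F$ is a finite free differential module.

\begin{lem}\label{lemFF}
We have $h(F\otimes F)=h(M,M)$. This number is positive if $M$ is not free.
\end{lem}

\begin{proof}
The projection $F\to M$ induces a surjection of differential modules $F\otimes F\to F\otimes M$. Its kernel is $F\otimes(\varphi F_1\oplus F_1)$. The second factor is a sum of copies of the factorization $(1,f)$, so the kernel is contractible. The first assertion now follows from \eqref{Etor}.

For the second, we may remove the free summands of $M$. Then $F\neq0$ and $d(F)\subseteq\fm F$, so $F\otimes F$ is not contractible. By Lemma \ref{lemflag} it is not acyclic.
\end{proof}

Choose bases of $F_0$ and $F_1$, and let $d^{(2)}$ be the matrix whose entries are the squares of the entries of $d$. Since $\Phi$ is a ring homomorphism, $(d^{(2)})^2=f^2$. It follows that $(d^{(2)}+f)^2=0$.

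\begin{defn}
We write $E(F)$ for the finite free differential module $(F,\ d^{(2)}+f)$.
\end{defn}

The differential of $E(F)$ is neither even nor odd, but it becomes odd modulo $f$.

\begin{lem}\label{lemroot}
The homology of $E(F)$ has finite length, and
$$
E(F)\otimes E(F)=\Phi^*(F\otimes F).
$$
Consequently $h(E(F))\leq h(M,M)$.
\end{lem}

\begin{proof}
Since $R$ is an isolated singularity, the localization of $F$ at a non-maximal prime of $Q$ is a sum of copies of $(1,f)$ and $(f,1)$. There $E(F)$ is a sum of copies of the differential module with matrix
$\left(\begin{smallmatrix} f&1\\ f^2&f\end{smallmatrix}\right)$, which is acyclic. This proves the first assertion.

The second holds because
$$
(d^{(2)}+f)\otimes1+1\otimes(d^{(2)}+f)=d^{(2)}\otimes1+1\otimes d^{(2)}.
$$
Proposition \ref{proptate} and Lemma \ref{lemFF} now give
$$
2^n\,h(E(F))\leq h(\Phi^*(F\otimes F))=2^n\,h(M,M).\qedhere
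$$
\end{proof}

Let $\Phi_*N$ denote the restriction of scalars of an $R$-module $N$ along the Frobenius of $R$. Since $k$ is perfect, $\Phi_*$ preserves finite generation and lengths.

\begin{thm}\label{thmlength}
For all finitely generated $R$-modules $M$ and $N$,
$$
h(M,\Phi_*N)\leq\beta^Q(N)\,h(M,M).
$$
\end{thm}

\begin{proof}
Replacing $M$ by a syzygy changes neither side, so we may assume that $M$ is MCM, with matrix factorization $F$. Write $E=E(F)$. The matrix $d$ acts on $F\otimes_Q\Phi_*N$ as $d^{(2)}$ acts on $F\otimes_QN$, and $f$ acts on $N$ as zero. Hence, by \eqref{Etor},
$$
h(M,\Phi_*N)=h(E\otimes_QN).
$$

Split the minimal $Q$-free resolution of $N$ into short exact sequences
$$
0\to N_{i+1}\to Q^{\beta_i}\to N_i\to0,\qquad N_0=N.
$$
They remain exact after tensoring with $E$, and so
$$
h(E\otimes N_i)\leq\beta_i\,h(E)+h(E\otimes N_{i+1}).
$$
The resolution is finite, whence $h(E\otimes N)\leq\beta^Q(N)\,h(E)$. Now apply Lemma \ref{lemroot}.
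\end{proof}

\section{Frobenius and the theta pairing}\label{secfrob}

In this section $k$ is algebraically closed of any characteristic $p>0$. Its purpose is to prove:

\begin{thm}\label{thmfrob}
For all finitely generated $R$-modules $M$ and $N$,
$$
\theta(M,\Phi_*N)=p^{n/2}\,\theta(M,N).
$$
If $n$ is odd, both sides are zero.
\end{thm}

We use the following theorem, which was proved with cyclic Adams operations.

\begin{thm}[\cite{BMTW2}]\label{thmBMTW}
Let $R$ be the quotient of a regular local ring by a non-zero element of its maximal ideal, and assume $R$ is an isolated singularity. If $M$ and $N$ are finitely generated $R$-modules with $\dim M+\dim N\leq\dim R$, then $\theta(M,N)=0$.
\end{thm}

We begin with a reduction. The pairing $\theta$ is symmetric and bilinear on the Grothendieck group $G_0(R)$, which is generated by MCM modules. So it suffices to prove Theorem \ref{thmfrob} for two MCM modules. An isolated hypersurface singularity is finitely determined up to isomorphism \cite{BGM12}, so we may take $f$ to be a polynomial. MCM modules are locally free on the punctured spectrum. They therefore descend to the henselization of the algebraic local ring \cite[Th\'eor\`eme 3]{Elk73}, and hence to an \'etale neighborhood. Both $\theta$ and $\Phi_*$ commute with completion.

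For the rest of this section we may thus assume that $Q=\cO_{S,x}$ and $R=\cO_{X,x}$. Here $S$ is a smooth affine variety of dimension $n$, $x$ is a closed point, and $X=V(f)$ is smooth away from $x$. We shrink $S$ when convenient. If $n\geq3$, then $R$ is normal and we take $X$ to be integral.

Filter $G=G_0(R)\otimes\Q$ by dimension of support. The operator $\Phi_*$ preserves the filtration and acts on its $j$-th graded piece by $p^j$. Hence
$$
G=\bigoplus_{j=0}^{n-1}G^{(j)},
$$
where $G^{(j)}$ is the eigenspace of eigenvalue $p^j$. It lies in the span of the modules of dimension at most $j$, and it maps isomorphically to the $j$-th graded piece. We write $z^{(j)}$ for the component in $G^{(j)}$ of $z\in G$.

Fix a prime $\ell\neq p$. Cohomology will mean \'etale cohomology with coefficients in $\Q_\ell$, and we omit Tate twists.

\begin{lem}\label{lemlink}
If $n/2<j<n-1$, then $H^{2j}_x(X)=0$.
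\end{lem}

\begin{proof}
It suffices to prove this with coefficients in $\Z/\ell^a$. Let $S^\circ$ and $X^\circ$ be the punctured spectra of the henselizations of $Q$ and $R$. Then $H^{2j}_x(X)=H^{2j-1}(X^\circ)$. The Gysin sequence of the smooth divisor $X^\circ\subset S^\circ$ contains
$$
H^{2j}(S^\circ\setminus X^\circ)\to H^{2j-1}(X^\circ)\to H^{2j+1}(S^\circ).
$$
The scheme $S^\circ\setminus X^\circ$ is a limit of affine varieties of dimension $n$, so the first group vanishes by Artin's theorem \cite[XIV]{SGA4}. The cohomology of $S^\circ$ lies in degrees $0$ and $2n-1$, so the last group vanishes too.
\end{proof}

\begin{lem}\label{lemhigh}
If $j>n/2$, then $\theta(G,G^{(j)})=0$.
\end{lem}

\begin{proof}
We may assume $j \leq n-1$, and so $n\geq3$. Suppose first that $j=n-1$. The module $Q/(f^p)$ has a filtration with $p$ quotients isomorphic to $R$, and its Frobenius pushforward over $Q$ is $R^{p^n}$. So $\Phi_*[R]=p^{n-1}[R]$. Therefore $[R]$ spans $G^{(n-1)}$, and $\theta(-,R)=0$.

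Now suppose $n/2<j<n-1$. Let $M$ be an MCM module, given by a matrix factorization $F$ on $S$. We show that $\theta(M,G^{(j)})=0$.

We first attach a class with supports to $F$, in the spirit of the localized Chern character of a two-periodic complex \cite{PV01}. On $X\setminus\{x\}$ the periodic complex $F|_X$ is locally split exact. The kernels of $\varphi$ and $\psi$ thus define a map from $X\setminus\{x\}$ to a product of two Grassmannians. Let $Y$ be the closure of its graph, $\pi\colon Y\to X$ the projection, and $D=\pi^{-1}(x)$. The kernels extend to subbundles $Z_1\subseteq\pi^*F_1$ and $Z_0\subseteq\pi^*F_0$. Since $Y$ is integral, $\varphi$ and $\psi$ induce two-term complexes
$$
K=(\pi^*F_1/Z_1\to Z_0)\qquad\text{and}\qquad K'=(\pi^*F_0/Z_0\to Z_1).
$$
We place them in degrees $1$ and $0$. They are exact off $D$, and we set
$$
\gamma=[K]-[K']\in K_0^D(Y).
$$

The image of $\gamma$ in $K_0(Y)$ is $[\pi^*F_0]-[\pi^*F_1]=0$. So its local Chern character $\ch_j(\gamma)\in H^{2j}_D(Y)$, as defined in \cite{Ive76}, maps to zero in $H^{2j}(Y)$. It is therefore the boundary of a class in
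$$
H^{2j-1}(Y\setminus D)=H^{2j-1}(X\setminus\{x\}).
$$
This boundary map factors through $H^{2j}_x(X)$. By Lemma \ref{lemlink},
\begin{equation}\label{Ech}
\ch_j(\gamma)=0.
\end{equation}

Let $V\subseteq X$ be a subvariety of dimension $j$ through $x$. By \cite{dJ96}, its strict transform in $Y$ has an alteration $u\colon W\to Y$ with $W$ open in a smooth projective variety $\overline W$. Put $v=\pi u$ and
$$
z=\sum_i(-1)^i\bigl[(R^iv_*\cO_W)_x\bigr]\in G.
$$
Modulo classes of smaller dimension, $z$ is a positive multiple of $[\cO_{V,x}]$. So the classes $z^{(j)}$ span $G^{(j)}$ as $V$ varies.

Let $\cH_0$ and $\cH_1$ be the homology sheaves of the periodic complex $v^*F$. They are supported on the complete scheme $u^{-1}(D)$, and there are exact sequences
\begin{gather*}
0\to\coker(u^*K)\to\cH_0\to\ker(u^*K')\to0,\\
0\to\coker(u^*K')\to\cH_1\to\ker(u^*K)\to0.
\end{gather*}
Form the \v Cech double complex of $v^*F$ for a finite affine cover of $W$. Its two spectral sequences give the first equality in
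$$
\theta(M,z)=\chi(W,\cH_0)-\chi(W,\cH_1)=\chi(\overline W,\overline\gamma).
$$
Here $\overline\gamma\in K_0(\overline W)$ is the extension of $u^*\gamma$ by zero.

The same computation applies to the composition of $u$ with the $e$-th power of the Frobenius of $W$. Together with the Hirzebruch--Riemann--Roch Theorem, it gives for all $e\geq0$
\begin{align*}
\sum_ip^{ei}\,\theta(M,z^{(i)})=\theta(M,\Phi_*^ez)&=\chi(\overline W,\Phi^{e*}\overline\gamma)\\
&=\sum_ip^{ei}\int_{\overline W}\ch_i(\overline\gamma)\td_{j-i}(\overline W).
\end{align*}
Comparing coefficients of $p^{ej}$ yields $\theta(M,z^{(j)})=\int_{\overline W}\ch_j(\overline\gamma)$. In cohomology, $\ch_j(\overline\gamma)$ is the image of $u^*\ch_j(\gamma)$ under
$$
H^{2j}_{u^{-1}(D)}(W)=H^{2j}_{u^{-1}(D)}(\overline W)\to H^{2j}(\overline W).
$$
So the integral vanishes by \eqref{Ech}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmfrob}]
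Suppose $\theta(G^{(i)},G^{(j)})\neq0$. Lemma \ref{lemhigh} and the symmetry of $\theta$ give $i,j\leq n/2$. Theorem \ref{thmBMTW} gives $i+j\geq n$. Hence $i=j=n/2$. So $\theta=0$ if $n$ is odd. If $n$ is even, then $\theta(M,-)$ factors through the projection to $G^{(n/2)}$, on which $\Phi_*$ acts by $p^{n/2}$.
\end{proof}

\section{Lower bounds for matrix factorizations}\label{secmain}

From now on $Q=k[[x_1,\dots,x_n]]$ and $k$ is algebraically closed of characteristic two.

\begin{proof}[Proof of Theorem \ref{thmA}]
Theorems \ref{thmfrob} and \ref{thmlength} give
$$
2^{n/2}\,|\theta(M,N)|=|\theta(M,\Phi_*N)|\leq h(M,\Phi_*N)\leq\beta^Q(N)\,h(M,M).\qedhere
$$
\end{proof}

\begin{cor}\label{corratio}
Let $M$ be a non-free MCM $R$-module, and let $t_i=\len\Tor_i^R(M,M)$. Then $t_1+t_2>0$ and
$$
\mu(M)\geq2^{n/2-1}\,\frac{|t_1-t_2|}{t_1+t_2}.
$$
\end{cor}

\begin{proof}
Take $N=M$ in Theorem \ref{thmA}, and use Lemma \ref{lemFF} and $\beta^Q(M)=2\mu(M)$.
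\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
By periodicity, one of $t_1$ and $t_2$ is zero. Then $\theta(M,M)\neq0$, so $n$ is even by Theorem \ref{thmfrob}. Corollary \ref{corratio} gives the bound.

It remains to justify the assertion about torsion. By \eqref{Etor}, $\Tor_2^R(M,M)$ is the kernel of the map $M\otimes_RM\to F_1\otimes_QM$ induced by $\psi$. It is thus a submodule of $M\otimes_RM$ of finite length, and it vanishes if $M\otimes_RM$ is torsion-free.
\end{proof}

\begin{cor}
Let $M$ be a finitely generated $R$-module of infinite projective dimension. If $\Tor_i^R(M,M)=0$ for some $i\geq n$, then the Betti numbers of $M$ over $R$ satisfy $\beta_j^R(M)\geq2^{n/2-1}$ for all $j\geq n$.
\end{cor}

\begin{proof}
The hypothesis says that $|\theta(M,M)|=h(M,M)$. This equality passes to the $j$-th syzygy of $M$, which is a non-free MCM module with $\beta_j^R(M)$ generators. Apply Corollary \ref{corratio}.
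\end{proof}

\begin{ex}\label{exkoszul}
Let $n=2c$ and suppose $f=a_1b_1+\cdots+a_cb_c$, where the $a_i$ and $b_i$ together form a system of parameters of $Q$. For instance, they may be the variables. The tensor product $F$ of the factorizations $(a_i,b_i)$ defines an MCM module $M$ with $\mu(M)=2^{c-1}$. Up to free summands, $M$ is a syzygy of $N=Q/(a_1,\dots,a_c)$; see \cite[\S2]{BGS87}. The complex $F\otimes_QN$ is the folded Koszul complex of $b_1,\dots,b_c$ on $N$. So
$$
|\theta(M,M)|=h(M,M)=\len Q/(a_1,\dots,a_c,b_1,\dots,b_c).
$$
Equality holds in Theorem \ref{thmB}, and in Theorem \ref{thmA} for both pairs $(M,M)$ and $(M,N)$.
\end{ex}

The hypothesis of Theorem \ref{thmB} is not special to Koszul factorizations.

\begin{ex}
Let $n=4$ and suppose $f=\det\varphi$ for an $s\times s$ matrix $\varphi$ with entries in $\fm$, where $s\geq2$. Then $M=\coker\varphi$ is MCM of rank one. The complex
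$$
0\to\Lambda^2F_1\to F_1\otimes F_0\to\Sym^2F_0
$$
is acyclic on the punctured spectrum, and hence acyclic by the Acyclicity Lemma. So $\Sym^2M$ has depth at least two, and it is the reflexive hull of $M\otimes_RM$. This hull is also the kernel of $\varphi\otimes M$, which has depth at least two and agrees with $M\otimes_RM$ on the punctured spectrum. By \eqref{Etor}, $\Tor_1^R(M,M)$ is the cokernel of the map from $M\otimes_RM$ to its hull, and so it is zero.

Tensoring with factorizations $(u_i,v_i)$ in new variables preserves the property that $F\otimes F$ has homology of one parity. This gives examples with $s\cdot2^{n/2-2}$ generators for every even $n\geq4$.
\end{ex}

The last example shows why the proof of Theorem \ref{thmlength} filters a resolution of $N$ rather than a second copy of $E(F)$.

\begin{ex}\label{exfail}
In Example \ref{exkoszul}, take the $a_i$ and $b_i$ to be the variables, and let $E=E(F)$. It has rank $2^{n/2}$ and is not contractible. By Lemmas \ref{lemflag} and \ref{lemroot},
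$$
h(E)=1\qquad\text{and}\qquad h(E\otimes E)=2^n.
$$
Let $P$ be the $\Z/2$-graded complex with a copy of $E$ in each degree. Then $h(P\otimes P)=2^{n+2}$, whereas $\rank(P)\,h(P)=2^{n/2+2}$. So the second inequality of \eqref{Ewalker} fails for two-periodic complexes, by an exponential factor.
\end{ex}

\begin{rem}
Theorem \ref{thmlength} involves no signs. The weak form of the conjecture, for even $n$ and characteristic two, would follow from it if one had
$$
h(M,\Phi_*M)\geq2^{n/2}\,h(M,M)
$$
for every MCM module $M$. Theorem \ref{thmfrob} gives this when the Tor modules of $M$ with itself lie in one parity. We do not know whether it holds in general.
\end{rem}

\end{document}
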